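\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\ov}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Disordered superconductors with interactions at two loops:\\
the triplet amplitude of class C is not marginal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study dirty superconductors with spin rotation invariance and broken time reversal symmetry (class C) within the Finkel'stein non-linear $\sigma$-model. The only interaction in this class, the triplet amplitude $\gamma$, is marginal at one loop. In two dimensions this produces a line of fixed points at $\gamma_*\simeq0.37$ and an apparent metal-insulator transition at weak disorder. We derive the two-loop $\beta$ function of $\gamma$ at all orders in the interaction. It does not vanish. For small $\gamma$ it is $\frac14(10+\ln2-2G)g^2\gamma^2$, where $g$ is the spin resistance and $G$ is Catalan's constant, and we prove that it is positive for all nonzero $\gamma$ in $(-1,2/5]$. The line of fixed points is therefore destroyed, and its weak-disorder end lies inside the metallic phase. In $2+\epsilon$ dimensions, to this order, the non-interacting critical point is unstable to repulsion and stable to attraction.
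\end{abstract}

\maketitle

\section{Introduction}

Gapless quasiparticles in a disordered singlet superconductor diffuse spin and energy, and quantum interference tends to localize them \cite{Senthil}. When time reversal symmetry is broken and spin rotation invariance is kept, the system belongs to class C \cite{AZ}. The singlet and Cooper interactions then drop out of the low energy theory, which depends only on the spin resistance $g$ and on the triplet amplitude $\gamma$.

The one-loop theory was worked out by Jeng {\it et al.} \cite{Jeng}, by Fabrizio {\it et al.} \cite{FDC}, and by Dell'Anna \cite{DA06}, who classified the interactions in dirty $d$-wave superconductors as relevant, marginal or irrelevant according to the symmetry. Class C is the marginal case: $\gamma$ does not flow at one loop, whatever its value. This leaves two issues open.

The first is whether the interaction matters at the Anderson transition in $2+\epsilon$ dimensions. It was noted in Ref.~\cite{Jeng} that a higher-loop calculation is needed to decide. The need has been restated since \cite{DA17,BB}, and it has been suggested that $\gamma$ might remain unrenormalized up to three loops \cite{LLF}.

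The second concerns two dimensions. There the interaction correction cancels weak localization at $\gamma_*\simeq0.37$ \cite{Jeng,DA06}. If $\gamma$ did not flow, this would be a metal-insulator transition under full perturbative control, and it has been proposed as a starting point for studying many-body localization \cite{LLF}.

Both issues are governed by the two-loop $\beta$ function of $\gamma$, which to our knowledge has not been calculated. Babkin and Burmistrov \cite{BB} obtained the two-loop dimensions of local operators in class C, with the flow of $\gamma$ at one loop. For normal metals the two-loop specific heat was studied in Refs.~\cite{BPS,Bur}, and the two-loop flow for a large number of valleys in Ref.~\cite{PF}.

Here we calculate this function for arbitrary $\gamma>-1$. As in Refs.~\cite{BPS,Bur}, we read the renormalization from the free energy in dimensional regularization. Two choices make the calculation tractable. We consider the Wilson ratio, whose one-loop correction vanishes identically, so that no subdivergence has to be subtracted. We also use the Dyson-Maleev parametrization \cite{IS}, in which the gradient vertex does not contribute. The result is given by Eqs.~(\ref{xi0}), (\ref{xi1}) and (\ref{main}).

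\section{The model}

The field $Q$ is a matrix in replica, Matsubara and spin spaces. It obeys $Q^2=1$ and $Q=-\sigma_2\Sigma Q^t\Sigma\sigma_2$, where $\Sigma$ reverses the sign of the frequency. We write
\[
a=1+\gamma,\qquad \alpha=\ln a,\qquad \theta=2\pi T,\qquad d=2-2\eta .
\]
Frequencies are measured in units in which the bare diffuson is $1/(q^2+\omega)$. Keeping the Hubbard-Stratonovich field of the interaction, the action of Refs.~\cite{DA06,LLF,BB} reads
\begin{align}
S=\frac1{2\lambda}\int d^dr\Big\{&\frac18\Tr(\nabla Q)^2-\frac12\Tr\Big[\Big(\hat\epsilon+\frac{h^2}2\Lambda+A\Big)Q\Big]\nonumber\\
&+\frac1\theta\sum_\omega\Big[\vec A_\omega\cdot\vec A_{-\omega}-\frac a\gamma(\vec A-\vec B)_\omega\cdot(\vec A-\vec B)_{-\omega}\Big]\Big\}.\label{S}
\end{align}
Here $\hat\epsilon$ is the matrix of fermionic frequencies, $\Lambda=\mathrm{sgn}\,\hat\epsilon$, and $h$ is the usual infrared regulator. The field $A=\sum_\omega I_\omega\vec A_\omega\cdot\vec\sigma$ is diagonal in the replicas, which are summed over, and $I_\omega$ raises the frequency by $\omega$. The source $\vec B_\omega=\frac12B\delta_{\omega0}\hat z$ is an imaginary Zeeman field. Integration over $A$ gives back the triplet interaction, which is repulsive for $\gamma>0$.

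The couplings of Ref.~\cite{DA06} are $g=\lambda/\pi$ and $u_t=\gamma$. With $\ell$ the logarithm of the inverse energy scale and $z$ the frequency renormalization, the known one-loop equations are $d\gamma/d\ell=O(g^2)$ and
\begin{equation}
\frac{dg}{d\ell}=\eta g+\beta_1(\gamma)g^2,\qquad
\beta_1=\frac72-\frac{3a\alpha}\gamma,\qquad
\frac{d\ln z}{d\ell}=\frac g2(3\gamma-1).\label{one}
\end{equation}
The function $\beta_1$ is decreasing, and its zero is $\gamma_*<2/5$.

Let $\Delta\sigma_3/2$ be the static uniform part of $A$. We call $\Phi(\Delta,\theta)$ its effective action per replica and unit volume, multiplied by $2\lambda\theta$, leaving out the term $-a(\Delta-B)^2/4\gamma$. At second order
\begin{equation}
\Phi=\mathrm{const}+\frac X4\Delta^2-\frac Y{12}\theta^2 .
\end{equation}
At the saddle point $Q=\Lambda$ one has $X=Y=1$, since the $\theta$-dependent part of $\theta\sum_{\epsilon>0}\epsilon$ is $\theta^2/24$. The coefficient $Y$ measures the specific heat. The extremum over $\Delta$ gives the free energy $\chi B^2/4$, with spin susceptibility
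\begin{equation}
\chi^{-1}=X^{-1}-\gamma/a .\label{chi}
\end{equation}

We work within the standard framework for this model. It is taken to be renormalizable in terms of $g$, $z$, $\gamma$ and $h$. By the Ward identities for energy and spin, the specific heat renormalizes as $z$ \cite{CD} and the susceptibility as $z(1+\gamma)$ \cite{Fin,CDLM,BB}. Hence the Wilson ratio $\chi/Y$, equal to $1+\gamma$ at the saddle point, must be finite in terms of the renormalized couplings.

\section{Transverse modes}

In the blocks of positive and negative frequencies we set \cite{IS}
\[
Q=\begin{pmatrix}1-2bc&2b(1-cb)\\2c&-1+2cb\end{pmatrix},
\]
where $b$ and $c$ obey the same linear constraint as $Q$. The Jacobian is trivial, and $\Tr(\nabla Q)^2=8\,\tr(\nabla b\nabla c+\nabla b\,c\,\nabla b\,c)$. The only vertices are
\begin{equation}
S_3=\frac1{2\lambda}\int\tr\,c\,(A_{++}b-bA_{--}),\qquad
S_4=\frac1{2\lambda}\int\tr\,(\nabla b\,c\,\nabla b\,c+A_{-+}bcb).
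\end{equation}

An index $i=(\epsilon_i,\sigma_i)$ has energy $E_i=\epsilon_i+\sigma_i\Delta/2$. We identify a negative-frequency index $(\epsilon,\sigma)$ with $(-\epsilon,-\sigma)$, so all fermionic frequencies below are positive. The constraint then makes $b$ a symmetric tensor, whose component $ik$ propagates with $D(E_i+E_k)$, where $D(E)=1/(q^2+h^2+E)$.

Bosonic modes are labelled by $\mu=(\omega,m)$ with $m=0,\pm1$. We expand $A=\sum A_\mu T_\mu$, where $T_\mu=I_\omega\sigma^m$, $\sigma^0=\sigma_3$ and $\sigma^{\pm1}=(\sigma_1\pm i\sigma_2)/\sqrt2$. For $\omega\ge0$ we define
\begin{equation}
D_\mu=D(\omega+m\Delta),\quad D^t_\mu=D(a\omega+m\Delta),\quad
v_\mu=\frac{\gamma D^t_\mu}{D_\mu}=\gamma-\gamma^2\omega D^t_\mu,\quad W_\mu=v_\mu D_\mu^2,\label{v}
\end{equation}
and $v_{-\mu}=v_\mu$. Note that $\omega W_\mu=D_\mu-D_\mu^t$. The shift
\begin{equation}
b=b_0+\sum_{\omega>0,\,m}D_\mu A_\mu T_\mu^{+-},\qquad
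c=c_0+\sum_{\omega>0,\,m}D_\mu A_{-\mu}T_{-\mu}^{-+}\label{shift}
\end{equation}
decouples the gaussian action. The propagators are $\langle A_\mu A_{-\mu}\rangle=-\lambda\theta v_\mu$ and $\langle b_0\,\tr(c_0N)\rangle=2\lambda DN$, for any $N$ obeying the constraint.

A bar will denote integration over momentum. In particular
\[
L\equiv\ov D(0)=(4\pi)^{-d/2}\,\Gamma(\eta)\,h^{-2\eta}.
\]
In the other two-loop terms, integration over the two independent momenta is understood.

\section{The free energy}

We expand $\Phi=\Phi_0+2\lambda\Phi_1+2\lambda^2\Phi_2$, and likewise $X$ and $Y$.

\subsection{One loop}

In the replica limit the gaussian determinants give
\[
\Phi_1=\theta\sum_{\omega>0,\,m}\int_q\ln\frac{D_\mu}{D_\mu^t}-\frac\theta2\sum_i\int_q\ln D(2E_i).
\]
The Euler-Maclaurin formula yields $Y_1=(3\gamma-1)L$ and $X_1=(4\gamma/a-1)L$. The first result reproduces the flow of $z$ in Eq.~(\ref{one}). Moreover $aX_1=Y_1$ for every $d$ and $h$. Equation (\ref{chi}) then gives
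\begin{equation}
\frac\chi Y=a\left[1+2\lambda^2\,\Xi+O(\lambda^3)\right],\qquad
\Xi=aX_2-Y_2+\frac{2\gamma}a(3\gamma-1)^2L^2 .\label{Xi}
\end{equation}
There is no term of order $\lambda$, so the one-loop counterterms do not affect the ratio at order $\lambda^2$.

\subsection{Two loops}

Let $\int_{12}=\theta^2\sum'_{\omega_1,\omega_2\ge0}\sum_{m_1,m_2}$, where a zero frequency has weight $1/2$. The label $3$ stands for $(\omega_1+\omega_2,m_1+m_2)$, and $\omega_<=\min(\omega_1,\omega_2)$. We need the spin traces
\[
P=\tr\,\sigma^{-m_1}\sigma^{-m_2}\sigma^{m_2}\sigma^{m_1},\quad
R=\tr\,\sigma^{-m_1}\sigma^{-m_2}\sigma^{m_1}\sigma^{m_2},\quad
P'=\tr\,\sigma^{m_1}\sigma^{-m_1}\sigma^{m_2}\sigma^{-m_2},
\]
and $C=|\tr\,\sigma^{-m_3}[\sigma^{m_2},\sigma^{m_1}]|^2=4(P-R)$. Their values are
\[
\begin{array}{c|cccc}
(m_1,m_2)&(0,0)&(0,\pm),(\pm,0)&(\pm,\mp)&(\pm,\pm)\\\hline
P&2&2&4&0\\
R&2&-2&0&0\\
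P'&2&2&0&4
\end{array}
\]

\paragraph{The quartic vertex.}
The gradient term averages to zero, because $\langle bb\rangle=0$ and $\langle\nabla b\,c\rangle$ vanishes at coincident points. The other term has two equal contractions, built from $\langle A_{-\mu}b\rangle=-\lambda\theta\gamma\ov{D^t_\mu}\,T_\mu^{+-}$ and
\[
\langle bc\rangle_{ii}=\lambda\Big[\ov D(2E_i)-\theta\sum_{\omega>\epsilon_i,\,m}(\sigma^m\sigma^{-m})_{ii}\ov W_\mu\Big].
\]
Its contribution to $\Phi_2$ is
\begin{equation}
\gamma\int_{12}P'\omega_<\ov{D^t_1}\,\ov W_2
-\gamma\theta^2\sum_i\sum_{\omega>\epsilon_i,\,m}(\sigma^m\sigma^{-m})_{ii}\ov{D^t_\mu}\,\ov D(2E_i).\label{F4}
\end{equation}

The remaining diagrams come from $-\frac12\langle S_3^2\rangle$. Tadpoles are excluded, since Eq.~(\ref{chi}) already sums them. After the shift (\ref{shift}) we classify the diagrams by the number of interaction lines.

\paragraph{One line.}
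On symmetric tensors the vertex acts as $K_\mu=T_\mu\otimes1+1\otimes T_\mu$. The contribution is $\frac14\theta^2\sum_\mu v_\mu\Tr[K_\mu DK_{-\mu}D(1+\Pi)]$, where $\Pi$ exchanges the two factors. Without $\Pi$, the terms with both vertices on the same factor contain a free replica sum and vanish, while the others require $\mu=(0,0)$. The four terms with $\Pi$ are equal. We obtain
\begin{equation}
\frac\gamma2\theta^2\sum_{ik}\sigma_i\sigma_k\ov D(E_i+E_k)^2
+\theta^2\sum_{ik}(2-\delta_{\sigma_i\sigma_k})\,v_{ik}\,D(2E_i)\,D(E_i+E_k),\label{F1}
\end{equation}
where $v_{ik}$ has $\omega=\epsilon_i-\epsilon_k$ and $m=(\sigma_i-\sigma_k)/2$.

\paragraph{Two lines.}
With $N_{\mu\mu'}=[T_\mu,T_{\mu'}^{+-}]^{+-}$ the contribution is
\[
-\frac{\theta^3}2\sum_{\mu\mu'}v_\mu v_{\mu'}D_{\mu+\mu'}\,
\tr\big[(D_{\mu'}^2N_{\mu\mu'}^\dagger+D_\mu D_{\mu'}N_{\mu'\mu}^\dagger)N_{\mu\mu'}\big].
\]
Consider first $(\mu,\mu')=(2,1)$. As a function of its column frequency, $N_{21}$ is the sum of $\sigma^{m_2}\sigma^{m_1}$ on $(-\omega_1,0)$ and $-\sigma^{m_1}\sigma^{m_2}$ on $(-\omega_3,-\omega_2)$. Counting the overlaps,
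\[
\theta\,\tr N_{21}^\dagger N_{21}=\tfrac12C\omega_1+2R\omega_<,\qquad
\theta\,\tr N_{12}^\dagger N_{21}=2R\omega_< .
\]
For $(\mu,\mu')=(-2,3)$ the matrix is a spin commutator on an interval of length $\omega_1$. Then $\theta\,\tr N^\dagger N=\frac12C\omega_1$ and there is no cross term. The sum is
\begin{equation}
-\int_{12}\Big\{\frac C4\omega_1v_2(D_1W_3+W_1D_3)+R\omega_<(W_1v_2+\gamma^2D_1^tD_2^t)D_3\Big\}.\label{F2}
\end{equation}

\paragraph{Three lines.}
The vertex $A_1A_2A_{-3}$ is $(2\lambda\theta)^{-1}D_3(\omega_1D_1-\omega_2D_2)\,\tr\,\sigma^{-m_3}[\sigma^{m_2},\sigma^{m_1}]$. It gives
\begin{equation}
\int_{12}\frac C8\,v_1v_2W_3\,(\omega_1D_1-\omega_2D_2)^2 .\label{F3}
\end{equation}

We expand the square, use the symmetry $1\leftrightarrow2$, and apply Eq.~(\ref{v}). The first term of Eq.~(\ref{F4}) and Eqs.~(\ref{F2}), (\ref{F3}) then add up to
\begin{equation}
\Phi_b=\int_{12}\Big\{\gamma P'\omega_<\ov{D^t_1}\,\ov W_2
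-\frac C4\omega_1\big(\gamma\ov{D^t_1}\,\ov W_3+W_1v_2D_3\big)
-R\omega_<\big(W_1v_2+\gamma^2D_1^tD_2^t\big)D_3\Big\}.\label{Fb}
\end{equation}
Thus $\Phi_2=\Phi_b+\Phi_f$, where $\Phi_f$ is the sum of Eq.~(\ref{F1}) and the second term of Eq.~(\ref{F4}).

\section{Renormalization group with interactions}

\subsection{The two-loop equation}

The combination $aX_2-Y_2$ is the quadratic part of $\Phi_2$ evaluated at $\Delta^2=4a$ and $\theta^2=12$. It is calculated in Appendix A. The double poles in $\Xi$ cancel, and
\begin{equation}
\Xi=\frac{h^{-4\eta}}{(4\pi)^d}\,\Gamma(2\eta)\,\gamma^2\,[\,\xi(\gamma)+O(\eta)\,],\qquad \xi=\xi_0+\xi_1 .\label{pole}
\end{equation}
With $\cL=-\Li(-\gamma)$ and $\zeta_2=\pi^2/6$, the first part is
\begin{align}
\xi_0={}&\frac{2(1-3\gamma)(2\cL-\alpha^2)}{a\gamma}+\frac{20-24\gamma}a-\frac{(4+29\gamma-7\gamma^2)\alpha}{a\gamma}+\frac{40\gamma}{a^2}(\zeta_2+\cL)\nonumber\\
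&-16\gamma J+2\ln2\left[\frac{(5+8\gamma)\alpha}\gamma-\frac{4+8\gamma}a\right],\label{xi0}\\
J={}&\int_0^1\frac{du}{(1+\gamma u)^2}\frac{-\ln au}{1-au}=\frac\alpha{a(1+2\gamma)}+\frac{a(\zeta_2+2\cL-\alpha^2)}{(1+2\gamma)^2}.\nonumber
\end{align}
The second part is a convergent integral of elementary functions. With $w=1-u$, $x=1+\gamma u$ and $\nu=t-\gamma w$, let
\begin{gather}
\cA(t)=\int_0^\infty\!\frac{ds}{(s+uw)(as+t+w)}=\frac{\ln[(t+w)/auw]}{t+w-auw},\qquad
\cB=-\partial_t\cA,\qquad \cM=\nu^2\cB-2\nu\cA,\nonumber\\
\cE[f]=\int_0^1du\Big\{8\int_1^x\frac{dt}{t^2}f(t)+\frac{16}xf(x)-4f(1)\Big\}.\label{E}
\end{gather}
Then
\begin{equation}
\xi_1=\cE\big[a\cB+\cM/a\big]+\int_0^1du\,\big\{12\cA(x)-6\cA(1)+(6+2a)\cB(1)\big\}.\label{xi1}
\end{equation}

The ratio (\ref{Xi}) is finite if the renormalized value of $a$ is $a[1+g^2\gamma^2\xi/16\eta]$. Differentiating with $dg/d\ell=\eta g+O(g^2)$, we find in minimal subtraction
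\begin{equation}
\boxed{\;\frac{d\gamma}{d\ell}=\beta_2(\gamma)\,g^2+O(g^3),\qquad \beta_2=\frac18(1+\gamma)\,\gamma^2\,\xi(\gamma).\;}\label{main}
\end{equation}
At $\gamma=0$ we have $\xi_0=20+2\ln2$. Also $\int\cA(1)\,du=2G$ and $\int\cB(1)\,du=G$, with $G\simeq0.916$ Catalan's constant, so that $\xi_1=-4G$. Therefore
\begin{equation}
\beta_2=\frac{10+\ln2-2G}4\,\gamma^2+O(\gamma^3)\simeq2.2\,\gamma^2 .\label{small}
\end{equation}
In Appendix B we prove that
\begin{equation}
\xi(\gamma)>0\qquad\text{for}\quad-1<\gamma\le2/5 .\label{pos}
\end{equation}
This interval contains every $\gamma$ at which Eq.~(\ref{one}) has a fixed point with $g>0$ in $d\ge2$.

\subsection{Consistency checks}

The result passes three tests that were not imposed on it.

({\sl i}) Since $\gamma$ does not flow at one loop, renormalizability forbids a double pole in $\Xi$. The poles of Eqs.~(\ref{xif}) and (\ref{xis}) come from different integrals and cancel for every $\gamma$.

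({\sl ii}) Three terms linear in $\gamma$ cancel in $\Xi$. This agrees with the exact equality of the dimensions of the first two moments of the local density of states in non-interacting class C \cite{GLMZ}.

({\sl iii}) At $\gamma=-1$ the action is invariant under time-dependent spin rotations, so $\beta_2$ must vanish there. As $a\to0$, Eq.~(\ref{xi0}) gives $a\xi_0\simeq8\alpha^2-8\alpha+16\zeta_2+8\ln2+4$. Equations (\ref{EM}) and (\ref{EB}), which contain the terms of order $1/a$ in $\xi_1$, give exactly the opposite for $a\xi_1$. This tests the simple pole itself.

We can also compare with the normal metal. At $\Delta=0$, $\Phi_b$ is the two-loop free energy of the unitary class with triplet interaction. In Ref.~\cite{Bur} the $\theta^2$ term is extracted from the end points at which an explicit factor of frequency vanishes. With that prescription, Eq.~(\ref{Fb}) reproduces the simple pole in Eq.~(25) of Ref.~\cite{Bur} at zero singlet amplitude.

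The exact sums contain further terms of order $\theta^2$, such as the last one in Eq.~(\ref{min}). We keep them, because they are part of the specific heat and of the counterterm for $z$. Indeed, write a diagram as a sum over the fermionic frequencies on its index lines. Each frequency contributes $\theta^2/24$ times the slope at zero of the sum over the others. That slope is the correction to the coefficient of $\Tr\,\hat\epsilon Q$ when this index is the slow one. In Eq.~(\ref{min}) there are three such frequencies, coupled to $y_1$, $y_2$ and $y_1+y_2$, and together they give the whole $\theta^2$ term.

\subsection{Scaling behavior}

A change of scheme $\gamma\to\gamma+gF(\gamma)$ adds $F\,dg/d\ell$ to Eq.~(\ref{main}). We use $\beta_2$ only where $dg/d\ell$ vanishes at leading order, so the following conclusions do not depend on the scheme.

\paragraph{Two dimensions.}
Since $\beta_2(\gamma_*)>0$, the line $\gamma=\gamma_*$ does not consist of fixed points. The equation $dg/d\gamma=[\beta_1+O(g)]/[\beta_2+O(g)]$ is regular near $(g,\gamma)=(0,\gamma_*)$, and its solutions there are
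\begin{equation}
g\simeq g_{\max}-k(\gamma-\gamma_*)^2,\qquad
k=\frac{|\beta_1'(\gamma_*)|}{2\beta_2(\gamma_*)}>0,\qquad
g_{\max}=g_0+k(\gamma_0-\gamma_*)^2 .
\end{equation}
Here $g_0$ and $\gamma_0$ are the initial values. The two-loop term of $dg/d\ell$ only gives relative corrections of order $g_{\max}^{1/2}$.

Take $g_0$ small and $\gamma_0$ slightly below $\gamma_*$, where the one-loop equations predict an insulator. The resistance first rises to $g_{\max}\ll1$. Then $\gamma$ crosses $\gamma_*$, and $g$ decreases to zero as $1/\ell$, while $\gamma$ tends to $\gamma_*+(g_{\max}/k)^{1/2}$. The whole trajectory stays at weak coupling. A neighborhood of $(0,\gamma_*)$ therefore belongs to the metal, and there is no transition at $\gamma_*$. The crossover is slow: for $\gamma_0=\gamma_*$ it requires $\ell\sim g_0^{-3/2}$.

\paragraph{Above two dimensions.}
For $d=2+\epsilon$ and $-1<\gamma<\gamma_*$ the transition lies at $g\simeq\epsilon/2\beta_1(\gamma)$. At one loop this is a line of fixed points with a continuously varying dynamical exponent. At two loops there is a flow along it,
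\begin{equation}
\frac{d\gamma}{d\ell}=\frac{\epsilon^2\beta_2(\gamma)}{4\beta_1(\gamma)^2}+O(\epsilon^3).
\end{equation}
By Eq.~(\ref{pos}) the leading term vanishes only at $\gamma=0$. To this order, any attraction $-1<\gamma<0$ flows to the non-interacting critical point, with $\gamma\simeq-4/[(10+\ln2-2G)\epsilon^2\ell]$. Any repulsion grows, and the critical resistance grows with it until the expansion in $\epsilon$ fails.

\section{Conclusions}

We have derived the two-loop $\beta$ function of the triplet amplitude in class C at all orders in the interaction. The marginality found in Refs.~\cite{Jeng,DA06} is a property of the one-loop approximation only.

In two dimensions the line of fixed points at $\gamma_*$ disappears. Systems that start close to it end in the metallic phase, those with $\gamma_0<\gamma_*$ after a maximum of the resistance. The perturbatively controlled transition proposed in Ref.~\cite{LLF} is thus absent. Above two dimensions, repulsion is marginally relevant at the Anderson transition and attraction is marginally irrelevant, at two-loop order.

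These results are perturbative in $g$ and rest on the usual renormalizability of the Finkel'stein model. They do not determine the transition at strong disorder, nor the spin quantum Hall transition.

\appendix

\section{Two-loop integrals}

We set $h=1$ and exponentiate each propagator, using $W_\mu=\int_1^ada'\,D(a'\omega+m\Delta)^2$. All frequency sums become geometric. Up to $O(\theta^4)$,
\begin{gather}
\theta\sum_{\epsilon>0}e^{-y\epsilon}=\frac1y-\frac{\theta^2y}{24},\qquad
\theta\sum_{\omega\ge0}{}'e^{-y\omega}=\frac1y+\frac{\theta^2y}{12},\qquad
\theta\sum_{\omega>0}\omega e^{-y\omega}=\frac1{y^2}-\frac{\theta^2}{12},\nonumber\\
\theta^2\sum_{\omega_1,\omega_2>0}\omega_<e^{-y_1\omega_1-y_2\omega_2}
=\frac1{y_1y_2(y_1+y_2)}-\frac{\theta^2}{12}\Big(\frac1{y_1}+\frac1{y_2}-\frac1{y_1+y_2}\Big).\label{min}
\end{gather}
The last sum is exactly the product of three sums of the first kind, with $y=y_1,\,y_2,\,y_1+y_2$. The spin sums with weight $e^{-\Delta(m_1p_1+m_2p_2)}$ give, up to $O(\Delta^4)$,
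\begin{gather*}
P'\to18+\Delta^2(6p_1^2+6p_2^2+8p_1p_2),\qquad R\to-6-2\Delta^2(p_1^2+p_2^2),\\
C\to96+32\Delta^2(p_1^2+p_2^2-p_1p_2).
\end{gather*}
Inserting $v=\gamma-\gamma^2|\omega|D^t$ splits $\Phi_2$ into products of one-loop integrals and sunset integrals. We call their contributions to the bracket in Eq.~(\ref{pole}) $\xi_p$ and $\xi_s$.

\subsection{Products of one-loop integrals}

Let $s$ and $r$ be the Schwinger parameters of the first and second factor, and $\tau=s/r$. Integration over their common scale gives $\Gamma(2\eta)$ times
\[
[\psi]\equiv\int_0^\infty d\tau\,\tau^{\eta-1}(1+\tau)^{-2\eta}\psi(\tau),\qquad \gamma\xi_p=\sum_{j=1}^6[\psi_j].
\]
We define
\[
f_1=\ln\frac{1+a\tau}{1+\tau},\qquad f_2=f_1-\ln\frac{2+a\tau}{2+\tau},\qquad f_3=\frac1{1+\tau}-\frac1{1+a\tau}.
\]
The four products in $\Phi_b/\gamma$ are $P'\omega_<\ov{D_1^t}\,\ov W_2$, $-\frac14C\omega_1\ov{D_1^t}\,\ov W_3$, $-\frac14C\omega_1\ov W_1\ov D_3$ and $-R\omega_<\ov W_1\ov D_3$. After the integration over $a'$ they give, in this order,
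\begin{align*}
\psi_1&=\frac8a\Big(3+\frac4\tau+\frac3{\tau^2}\Big)f_1-18f_1-\frac{18\gamma}{a\tau},\\
\psi_2&=24(f_1+f_3)-\frac{32}a\Big(1+\frac1\tau+\frac1{\tau^2}\Big)(f_1-f_3),\\
\psi_3&=24\gamma\tau-24f_3-32a(1+\tau+\tau^2)f_3,\\
\psi_4&=\big(8a(2+2\tau+\tau^2)-6\big)f_2-6\gamma\tau .
\end{align*}

In the second term of Eq.~(\ref{F4}) we write $\ov{D^t}=\ov D+(\ov{D^t}-\ov D)$ and $\omega=\epsilon_i+\epsilon'$. The exponent is $\epsilon_i(a's+2r)+\epsilon'a's+\Delta(ms+\sigma_ir)$, with $a'=a$ or $1$. The spin weight is $1$ for $m=0$ and $2$ for $m=\sigma_i$. The difference $\ov{D^t}-\ov D$ gives
\[
\psi_5=\big(8a\tau(\tau+2)+12\gamma\big)\Big(\frac1{\tau(\tau+2)}-\frac1{a\tau(a\tau+2)}\Big).
\]
The part with $\ov D$ combines with the second term of Eq.~(\ref{F1}), taken at $v=\gamma$. At second order their sum is $\gamma\Delta\theta\sum_i\sigma_i\ov D(2E_i)\ov D(E_i)=-\gamma\Delta^2L^2$. The first term of Eq.~(\ref{F1}) is $\frac12\gamma\Delta^2\int_0^\infty dE\,E\,\partial_E^2\ov D(E)^2=\frac12\gamma\Delta^2L^2$. Adding the last term of Eq.~(\ref{Xi}),
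\[
\psi_6=-4a+2a+\frac2a(3\gamma-1)^2=\frac{16\gamma(\gamma-1)}a .
\]

Up to $O(\eta)$, the bracket $[\psi]$ is the finite part of $\int\psi\,d\tau/\tau$ plus end-point terms. Each constant in the expansions of $\psi$ at $0$ and $\infty$ is multiplied by $1/\eta$, and each power $\tau^{\mp1}$ counts as $[\tau^{\mp1}]=-2$. The terms $f_1/\tau$ cancel, and the other integrals are
\begin{align*}
&[1]=\frac2\eta,\qquad [f_1]=\frac\alpha\eta+\frac{\alpha^2}2,\qquad
[f_1/\tau^2]=(1-a^2)\Big(\frac1{2\eta}+\frac14\Big)+\frac{a^2\alpha}2-2\gamma,\\
&[f_2]=\alpha\ln2,\qquad [\tau f_2]=\frac\gamma a\Big(\frac1\eta+1-2\ln2\Big)-\frac\alpha a,\\
&[\tau^2f_2]=\Big(1-\frac1{a^2}\Big)\Big(2\ln2-\frac3{2\eta}-\frac34\Big)+\frac{3\alpha}{2a^2}-\frac{2\gamma}a,\\
&\frac1a\big[(1+\tau^{-1}+\tau^{-2})f_3\big]-a\big[(1+\tau+\tau^2)f_3\big]=\frac{\gamma^2}a\Big(2-\frac1\eta\Big),\\
&[\psi_5]=\frac{8\gamma}a\Big(\frac{3+2\gamma}\eta+\alpha-\ln2\Big)-\frac{12\gamma^2}a-3\gamma\alpha .
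\end{align*}
Their sum is
\begin{align}
\xi_p={}&\frac{3\gamma-1}{a\gamma}\Big(\frac{2\alpha+8\gamma}\eta+\alpha^2\Big)+\frac{8+12\gamma}a+\Big(\frac4a-5-7a\Big)\frac\alpha\gamma\nonumber\\
&+2\ln2\Big(\frac{(5+8\gamma)\alpha}\gamma-\frac{4+8\gamma}a\Big).\label{xif}
\end{align}

\subsection{Sunset integrals}

With Schwinger parameters $s_1,s_2,s_3$ we define
\[
p_1=s_1+s_3,\quad p_2=s_2+s_3,\quad x=as_1+s_3,\quad y=as_2+s_3,\quad K=\frac{4a}3(p_1^2+p_2^2).
\]
Then $\xi_s=\sum_{j=1}^4\langle\phi_j\rangle$, where
\[
\langle\phi\rangle=\int d^3s\,\delta\Big(1-\sum s_i\Big)\,(s_1s_2+s_2s_3+s_3s_1)^{\eta-1}\phi .
\]
The three sunsets in $\Phi_b/\gamma^2$ are $\frac14C\omega_2(D_1-D_1^t)D_2^tD_3$, $-R\omega_<D_1^tD_2^tD_3$ and $R\omega_<\omega_2W_1D_2^tD_3$. They give
\begin{align*}
\phi_1&=24\,\frac{t^2-y^2+K-\frac43ap_1p_2}{ty^2}\bigg|_{t=x}^{t=p_1},\qquad
\phi_2=6\Big(\frac K{xy(x+y)}-\frac1x-\frac1y+\frac1{x+y}\Big),\\
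\phi_3&=-6\int_{p_1}^xdt\,\Big(\frac K{t^2}-1\Big)\Big(\frac1{y^2}-\frac1{(t+y)^2}\Big).
\end{align*}

In the sunset of Eq.~(\ref{F1}), let $(\epsilon,\sigma)$ be the index with the lower frequency. We assign $s_2$ to $D^t$ and $s_3$ to the diffuson with the larger frequency. For $\epsilon_i<\epsilon_k$ the exponent is $2\epsilon p_1+\omega y+\Delta(\sigma p_1+mp_2)$. For $\epsilon_i>\epsilon_k$, both $y$ and $p_2$ are increased by $p_1$. The spin weight is $1$ for $m=0$ and $2$ for $m=-\sigma$. Hence
\[
\phi_4=\frac6{p_1}+\frac{(6-2a)p_1^2-4a(p_1-p_2)^2}{p_1y^2}+\frac{(6-2a)p_1^2-4ap_2^2}{p_1(p_1+y)^2}.
\]

The symmetry $s_1\leftrightarrow s_2$ allows us to replace $K/[xy(x+y)]$ by $2K/[x(x+y)^2]$, and $1/y$ by $1/x$. Let $H$ be the sum of all terms with $t+y$, $x+y$ or $p_1+y$ in the denominator. Its only divergence is at $s_1,s_3\ll s_2$, where $H\to H_\infty=4/(ap_1)+8/(ax)$.

The integral $\langle H-H_\infty\rangle$ converges at $\eta=0$ and is projective, so we may choose $s_1=u$, $s_3=w$ and $s_2=s\in(0,\infty)$. Then $t+y=as+t+w$ and $ap_2=t+y-\nu$. Integration over $s$ turns $(t+y)^{-1}$, $(t+y)^{-2}$ and $a^2p_2^2/(t+y)^2-1$ into $\cA$, $\cB$ and $\cM$. The result is Eq.~(\ref{xi1}), that is $\langle H-H_\infty\rangle=\xi_1$.

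The other terms and $H_\infty$ are reduced with $\gamma s_3=ap_1-x=ap_2-y$. The power divergences cancel, and we are left with
\[
(2-6\gamma)\Big(\frac{p_2}{y^2}+\frac1{ay}+\frac3{ap_1}\Big)+\frac{20}a\,\frac{a^2p_2^2-y^2}{p_1y^2}-\frac{16\gamma s_3p_2}{xy^2}.
\]
Here we choose $s_2=u$, $s_3=w$. The integral over $s_1$ gives $1/\eta-\ln uw$ for a term independent of $s_1$. For a factor $1/(a's_1+w)$ it gives $-\ln(a'u)/[w(1-a'u)]$. Therefore
\begin{gather*}
\Big\langle\frac{p_2}{y^2}\Big\rangle=\frac1{a\eta}+\frac{(a+1)\alpha}{a\gamma},\qquad
\Big\langle\frac1y\Big\rangle=\frac1\gamma\Big(\frac\alpha\eta+2\cL-\frac{\alpha^2}2\Big),\qquad
\Big\langle\frac1{p_1}\Big\rangle=\Big\langle\frac1{p_2}\Big\rangle=\frac1\eta+2,\\
\Big\langle\frac{a^2p_2^2-y^2}{p_1y^2}\Big\rangle=\gamma\alpha+\frac{2\gamma}a(\zeta_2+\cL),\qquad
\Big\langle\frac{s_3p_2}{xy^2}\Big\rangle=J,
\end{gather*}
and
\begin{align}
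\xi_s={}&\frac{2-6\gamma}{a\gamma}\Big(\frac{\alpha+4\gamma}\eta+(a+1)\alpha+2\cL-\frac{\alpha^2}2+6\gamma\Big)\nonumber\\
&+\frac{20\gamma\alpha}a+\frac{40\gamma}{a^2}(\zeta_2+\cL)-16\gamma J+\xi_1 .\label{xis}
\end{align}
The poles of Eqs.~(\ref{xif}) and (\ref{xis}) cancel, and the finite parts add up to $\xi_0+\xi_1$.

\section{Sign of the two-loop coefficient}

In this Appendix $x=1+\gamma u$ and $w=1-u$, as in Eq.~(\ref{E}).

\subsection{Repulsion, $0\le\gamma\le2/5$}

Let $I_x=\int\cA(x)\,du$, $I_1=\int\cA(1)\,du$ and $I'=\int\cB(1)\,du$. Since $\cA$ decreases with $t$ and with $a$, we have $I_x\le I_1\le2G$. The symmetry $s_1\leftrightarrow s_2$ gives $\int x\cB(x)\,du=I_x/2$.

For $1\le t\le x$ we have $0\le\nu\le t\le\cA/\cB$. It follows that $\cM\ge t^2\cB-2t\cA$, and also $-\cM(1)\ge2(1-\gamma w)\cA(1)-\cB(1)$. Using $\int_1^x\cA\,dt/t\le\gamma u\cA(1)$ and $x\le a$, we find
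\[
\cE[\cM]\ge16(1-\gamma)I_1-32I_x-4I',\qquad \cE[\cB]\ge8I_x/a^2-4I' .
\]
Hence
\[
\xi_1\ge\Big(12-\frac{24}a\Big)I_x+\Big(\frac{16(1-\gamma)}a-6\Big)I_1+\Big(6-2a-\frac4a\Big)I' .
\]
The first coefficient is negative and the last is non-negative, so $a\xi_1\ge-(2+10\gamma)I_1\ge-4G(1+5\gamma)$.

For $\xi_0$ we use the elementary bounds
\[
\frac\alpha\gamma\le1-0.36\gamma,\qquad \frac{a\alpha}\gamma\ge1+0.41\gamma,\qquad \cL\ge0.9\gamma,\qquad 0\le2\cL-\alpha^2=2\Li(\gamma/a)\le2\alpha .
\]
They imply $(1+2\gamma)^2aJ\le a^2\zeta_2+(3+6\gamma+2\gamma^2)\alpha\le(1+2\gamma)^2\zeta_2$. The six terms of $a\xi_0$ are then at least
\begin{gather*}
-0.8,\qquad 20-24\gamma,\qquad -4-27.56\gamma+16.4\gamma^2,\\
57.2\gamma,\qquad -26.32\gamma,\qquad 1.38+2.84\gamma+4.5\gamma^2 .
\end{gather*}
Altogether $a\xi\ge12.9-36.2\gamma+20.9\gamma^2>1.7$ on this interval.

\subsection{Attraction, $-1<\gamma<0$}

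Let $\kappa=-\alpha>0$ and $n=t+w$. Integration by parts gives
\[
\cE[f]=\int_0^1du\Big\{4f(1)+\frac8xf(x)-8\int_x^1\frac{dt}tf'(t)\Big\}.
\]
Thus $\cE[f]\ge0$ whenever $f$ is positive and decreasing in $t$, and the same holds for $12f(x)-6f(1)$. We obtain a lower bound on $\xi_1$ by discarding functions of this kind.

Put $\cA_0=n^{-1}\ln(n/auw)$ and $\cB_0=-\partial_t\cA_0$. The difference $\cA-\cA_0=(auw/n)\cA$ is completely monotone, so both it and $\cB-\cB_0$ are positive and decreasing. So is $\cB-\cB_*$, where $\cB_*=\cB_0+n^{-2}\ln u$.

Next put $\cM_*=-1-\ln(\nu/auw)$. The difference $\cM-\cM_*$ vanishes as $t\to\infty$. For $t\ge x$ we have $\nu\ge a$, and
\[
-\partial_t\cM=\int_{aw}^\infty\frac{2p^2\,dp}{(p-aw^2)(p+\nu)^3}
\ge\int_{aw}^\infty\frac{2(p+aw^2)\,dp}{(p+\nu)^3}
=\frac1\nu+\frac{aw^2}{n^2}\Big(1-\frac a\nu\Big)\ge-\partial_t\cM_* .
\]
So $\cM-\cM_*$ is positive and decreasing as well.

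The retained integrals can be done in closed form, the first with the variable $1-a/x$ and the second at fixed $r=t/w$. With $\varphi(v)=(1+1/v)\ln(1+v)$,
\begin{gather}
\cE[\cM_*]=-4\big(\varphi(|\gamma|)+2+\kappa\big)-\frac8{|\gamma|}\big(\kappa^2+\kappa+2\Li(|\gamma|)\big),\label{EM}\\
a\cE[\cB_*]=\frac{4+4\kappa}a+Z_1,\qquad
Z_1=\int_1^\infty dr\,\frac{\ln(1+r)+\kappa-1}{r^2(1+r)}\Big(8-\frac{4a}{1+r}\Big),\label{EB}\\
\int\cA_0(x)\,du=\frac{2\Li(1-a/2)+(\kappa+\ln2)^2}{2-a},\nonumber\\
\int\cA_0(1)\,du=\zeta_2+\kappa\ln2,\qquad \int\cB_0(1)\,du=\frac\kappa2+\ln2 .\nonumber
\end{gather}
In $\xi_0$ we introduce $\rho(u)=-u\ln(au)/(1-au)$, for which
\[
\zeta_2+\cL=a(1+\kappa)+a^2\!\int_0^1\rho\,du,\qquad J=\frac\kappa{a|\gamma|}+\int_0^1\frac{a\rho}{x^2}\,du .
\]
All terms singular as $1/a$ now cancel, and we find
\[
\xi\ge16-16\ln2-6\zeta_2+(33-22\ln2)\kappa-(12-10\ln2)\frac\kappa{|\gamma|}+(6+2a)\Big(\frac\kappa2+\ln2\Big)+\sum_{j=1}^4Z_j,
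\]
where
\begin{gather*}
Z_2=12\int\cA_0(x)\,du-\frac{6\kappa^2+12\Li(|\gamma|)}{|\gamma|},\qquad
Z_3=\frac4a\big(\varphi(1)-\varphi(|\gamma|)\big),\\
Z_4=-|\gamma|\int_0^1\Big(40-\frac{16a}{x^2}\Big)\rho\,du .
\end{gather*}

We bound the four terms in turn.

({\sl i}) The last factor in $Z_1$ lies between $6$ and $8$, so $Z_1\ge6(1-\ln2)\kappa-8(1-\ln2)^2$.

({\sl ii}) We have $a\kappa\le|\gamma|$ and $1/(2-a)\ge\max(a,1/2)$, and $\Li(v)/v$ has slope at least $1/4$. These give $Z_2\ge(12\ln2-3)\kappa+(12\ln^22+3/2)a$.

({\sl iii}) The function $\varphi$ is concave, so $Z_3\ge4\varphi'(1)=4(1-\ln2)$.

({\sl iv}) Both $\rho$ and $a/x^2$ increase with $u$, and the latter has unit integral. Chebyshev's inequality and $\partial_\kappa\rho\le u$ give $Z_4\ge-24|\gamma|\int\rho\,du\ge-24|\gamma|(\zeta_2-1+\kappa/2)$.

Using also $\kappa/|\gamma|\le1+\kappa$, we arrive at
\[
\xi\ge3.2+22.8\kappa-|\gamma|(24.2+12\kappa).
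\]
For $\kappa\le2$, the inequality $|\gamma|\le2\kappa/(2+\kappa)$ gives $\xi\ge3.2-1.4\kappa>0$. For $\kappa\ge2$, the inequality $|\gamma|\le1$ gives $\xi\ge10.8\kappa-21>0$. This completes the proof of Eq.~(\ref{pos}).

\end{document}
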